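\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ag}{\operatorname{Ag}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\done}{\hfill\rule{1.2ex}{1.4ex}}

\begin{document}

\title{Robust Secret Sharing with Optimal Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret divided among $n=2t+1$ parties must sometimes be recovered
even though $t$ of them return forged shares. For an $m$-bit secret
and failure probability $2^{-k}$, shares need about $m+k$ bits,
whereas the best efficient schemes have used
$m+O(k\log n\,(\log n+\log m))$ bits. We show that
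$m+O(k+\log n+\log m)$ bits suffice, so that the optimal overhead is
$\Theta(k)$ whenever $k\ge\log(nm)$. The scheme is perfectly private,
runs in polynomial time, and withstands an adaptive rushing attacker
in two rounds. For non-rushing attackers and unrestricted decoding
time, we reduce the overhead to $2k+O(\log(nmk))$, and to
$k+O(\log(nm))$ for long random secrets. The last bound matches the
converse to first order. The main tool resembles a device from multimedia
authentication, in which only a sparse random subset of a codebook is
admissible. We similarly restrict the lists that specify who checks whom.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{lassical} secret sharing \cite{shamir,blakley}
protects a secret against parties who are curious or absent. Any $t$
shares reveal nothing, any $t+1$ determine the secret, and a share need
be no longer than the secret itself. However, a party who can withhold
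a share can usually also falsify it. Keys deposited with trustees,
records spread over untrusted servers, messages sent along disjoint
routes, and the outputs of multiparty computations all have to be
recovered from shares of which some may be forged.

These applications have a common form. A dealer distributes the shares,
an attacker takes over at most $t$ of the $n$ parties, and a
reconstructor collects whatever the parties return. If $t<n/3$,
Reed--Solomon decoding removes the forgeries at no cost \cite{ms}. If
$t\ge n/2$, recovery is impossible. In between, recovery is possible
with a small failure probability $2^{-k}$, but the shares must be longer
than the secret. The excess is called the overhead, and it is at least
about $k$ bits \cite{cdv,oks}. The hardest case, and our subject, is
$n=2t+1$.

Two families of schemes have been developed. In the first, the check is
global. The secret is given redundancy before it is shared, and the
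reconstructor searches for a set of shares that yields a legal value
\cite{tw,cps,cdf,amd}. This works well when $t/n$ is bounded away from
$1/2$, since list decoding then leaves few candidates \cite{cddfs,cher}.
At $n=2t+1$ there are exponentially many candidates, and the overhead is
of order $k+n$.

In the second family, the checks are local. Each party holds data with
which the shares of other parties can be authenticated. Rabin and Ben-Or
\cite{rb} had every party check every other, and Cevallos \emph{et al.}
\cite{cfor} reduced the resulting overhead to roughly $k+n$. Bishop,
Pastro, Rajaraman and Wichs \cite{bprw} removed the linear dependence on
$n$ by letting each party check a secret random sample of the others.
Fehr and Yuan \cite{fy19,fy20} and Manurangsi, Srinivasan and Vasudevan
\cite{msv} extended this approach to rushing attackers, who see the
honest messages before choosing their own. The best bound we know of in
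this family is that of \cite{msv}, namely $O(k\log n\,(\log n+\log m))$
for an $m$-bit secret. Whether the factors multiplying $k$ are necessary
has remained open.

We show that they are not. Our approach is related to an idea that Martinian,
Wornell and Chen \cite{mwc} used to authenticate edited content. The
encoder draws a sparse random subset of a public codebook and declares
it admissible. Honest operation is hardly affected, but an attacker who
moves the decoder to another codeword is unlikely to reach an admissible
one. (Sparse sets of legal secrets appear already in \cite{tw}.) Our
main step is to apply a similar restriction to the verification data. Each party is
confined to a sparse random family of admissible samples, and no choice
of samples from these families allows a small coalition to concentrate
false accusations on a few victims. Together with a matching argument,
this keeps the cost of each check constant.

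Several other ingredients are borrowed. Secret random samples, and pads
held by the party being checked, come from \cite{bprw}. The distinction
between parties who alter their shares and parties who only lie about
others, and the use of list decoding when the latter are numerous,
follow \cite{bprw,fy19,msv}. We also use expander walks \cite{aks},
small-bias hashing \cite{nn,aghp,kraw}, and critical independent sets
\cite{zhang}. Identifying corrupt vertices from accusations on an
expander is studied in a different model in \cite{amp}.

The paper is arranged as follows. Section~\ref{sec:notation} fixes
notation and Section~\ref{sec:model} formulates the problem.
Section~\ref{sec:theorems} states the results and describes the scheme
informally. Section~\ref{sec:proofs} proves the main theorem and the
converse. Section~\ref{sec:oneround} obtains the sharper constants for
non-rushing attackers, Section~\ref{sec:compare} compares architectures,
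and Section~\ref{sec:conc} lists what remains open.

\section{Notation and Terminology}
\label{sec:notation}

Logarithms are to base two, and $O(\cdot)$ hides only absolute constants.
Throughout, $t\ge1$ and $n=2t+1$, and the parties are labeled by $\Z_n$.
Elements of a field of characteristic two are identified with bit strings
by an $\F_2$-linear map. For a function $f$ on a finite set, $\bar f$
denotes its average.

We say that a party \emph{checks} another party, which is the
\emph{target} of the check. The sequence of targets of a party is its
\emph{watch list}. A party may check the same target more than once, and
may check itself.

\section{System Model and Problem Formulation}
\label{sec:model}

A randomized dealer maps a secret $s\in\{0,1\}^m$ to $n$ shares.
Reconstruction takes one or more rounds. In each round every party sends
a prescribed part of its share to the reconstructor, who finally outputs
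an estimate of $s$. A missing or malformed message is replaced by a fixed
well-formed one.

The attacker is computationally unbounded and knows the scheme. It
corrupts up to $t$ parties, one at a time and adaptively, and learns
their shares. A \emph{non-rushing} attacker then replaces those shares
without seeing any others. A \emph{rushing} attacker is shown the
prescribed messages of all parties in each round. It may then make
further corruptions, within its total budget of $t$, and replace that
round's messages of all corrupted parties.

\subsection{Defining Robustness}

\begin{definition}
A scheme is \emph{private} if the joint law of any $t$ shares is the same
for all secrets. It is \emph{$k$-robust} against a class of attackers if,
for every secret and every attacker in the class, the output is correct
with probability at least $1-2^{-k}$. Its \emph{overhead} is the largest
share length minus $m$.
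\end{definition}

This definition allows the attacker to know the secret. We say that a
scheme is $k$-robust \emph{for random secrets} if the same guarantee holds
when $s$ is uniform and is not given to the attacker. This is a weaker
requirement.

\subsection{An Example of the Difficulty}

Suppose that all $t$ corrupted parties replace their shares, vouch for one
another, and accuse everyone else. The reconstructor sees two hostile
camps, of sizes $t$ and $t+1$. If a single honest party fails to object to
the forgeries, then that party and the corrupted camp form a consistent
majority. Approximate identification of the honest parties is therefore
not enough, and each honest party must notice such a forgery except with
probability about $2^{-k}$. In a scheme based on sampling, this calls for
order $k$ checks per party. To reach overhead $O(k)$, each check must cost
$O(1)$ bits, including the name of its target and its key.

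\section{Characterization of Solution: Coding Theorems}
\label{sec:theorems}

Our main result is the following.

\begin{theorem}
\label{th:main}
For all $t,m,k\ge1$ there is a private two-round scheme that is $k$-robust
against rushing attackers and has overhead
\[
O(k+\log n+\log m).
\]
The dealer runs in expected time polynomial in $n$, $m$ and $k$, and the
reconstructor runs in deterministic polynomial time.
\end{theorem}

When the attacker does not rush and decoding time is unrestricted, the
coefficient of $k$ can be made small.

\begin{theorem}
\label{th:oneround}
There is an absolute constant $C$ such that, with
$k'=k+\lceil C\log(nmk)\rceil$, the following private one-round schemes
exist against non-rushing attackers:
\begin{enumerate}
\item[(a)] a $k$-robust scheme with overhead $2k+O(\log(nmk))$;
\item[(b)] if $m\ge k'$, a scheme that is $k$-robust for random secrets,
with overhead $k+O(\log(nm))$.
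\end{enumerate}
\end{theorem}

The converse is of a known type \cite{cdv,oks}. We include a proof because
we need it for random secrets and for the present definition of failure.

\begin{theorem}
\label{th:converse}
Let $k\ge5$. In any private scheme that is $k$-robust for random secrets
against non-rushing attackers, every share has at least $m+k-4$ bits.
\end{theorem}

Thus, for $k\ge\max\{5,\log(nm)\}$, the optimal overhead is $\Theta(k)$ in
all the models above. In the setting of Theorem~\ref{th:oneround}(b) it is
$(1+o(1))k$ when $\log(nm)=o(k)$.

\subsection{General System Structure}

The secret is encoded by a polynomial, and each party receives a block of
its values. Each party also receives $d=O(k+\log(nm))$ tags of constant
length, which authenticate the parties on its watch list. Blocks are
returned in the first round. Watch lists, keys and tags are returned in
the second.

Suppose the attacker alters $t-\pi$ first-round messages. Then there are
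$\pi$ more intact blocks than interpolation needs, but also up to $\pi$
parties with intact blocks who can lie in the second round. If $\pi$ is at
least a small constant times $n$, list decoding and a vote recover the
secret. Otherwise a maximum matching computation finds a set of parties
that differs from the honest set in $O(\pi)$ places.

The remaining obstacle is a framing attack. With arbitrary watch lists,
$\pi$ liars could aim their accusations at about $\pi$ honest parties and
make them look as suspicious as the forgers. That would use up the spare
blocks. A rushing attacker could moreover choose as victims precisely the
parties who check some forged block, so that this block survives.

Admissibility prevents the attack. Of the $n^d$ possible watch lists, only
$2^{O(d)}$ are admissible for a given party. The family is chosen at random
by the dealer, and is named by an \emph{offset} that the party returns, and
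that others authenticate, in the first round. A private seed selects the
actual list from the family. The family is large enough to keep the list
unpredictable. It is also sparse enough that, with high probability, every
selection of admissible lists is well spread. Unlike in \cite{mwc}, the
admissible set may therefore be disclosed. The liars can now frame only a
small fraction of $\pi$ parties, which ordinary decoding tolerates.

\section{Proofs}
\label{sec:proofs}

\subsection{Forward Part: Sufficiency}

We prove Theorem~\ref{th:main}.

\subsubsection{Ingredients}

The first ingredient is a standard property of expander walks, proved in
the Appendix.

\begin{lemma}
\label{lem:walk}
For each $\lambda\in(0,1)$ there is a constant $c(\lambda)$ with the
following property. For all $n$ and $d$ there is a set of at most
$n^2 2^{c(\lambda)d}$ seeds, and a polynomial-time map from seeds to
sequences $(w_1,\dots,w_d)\in\Z_n^d$, called a \emph{$\lambda$-walk}, such
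that for a uniform seed:
\begin{enumerate}
\item[(a)] For any functions $f_\ell:\Z_n\to[0,\infty)$,
\[
E\prod_{\ell} f_\ell(w_\ell)\le
\prod_{\ell}\bigl[(1-\lambda)\bar f_\ell+\lambda\max f_\ell\bigr].
\]
The subsequence $(w_u,w_{2u},\dots)$ satisfies the same inequality with
$\lambda^u$ in place of $\lambda$.
\item[(b)] For $\ell_1<\dots<\ell_r$ and $x_1,\dots,x_r\in\Z_n$,
\[
\Pr[w_{\ell_a}=x_a\ \forall a]\le
\frac1n\prod_{a=2}^r\Bigl(\frac1n+\lambda^{\ell_a-\ell_{a-1}}\Bigr).
\]
\end{enumerate}
\end{lemma}

We fix absolute constants in the following order. Let $c_0=c(1/2)$ and
$\gamma=1/20000$. Choose a rational $\delta\in(0,1/100)$ with
\begin{equation}
(4\delta)^{\gamma}\le 2^{-(c_0+3)},
\label{eq:delta}
\end{equation}
and put $u=b=\lceil\log(8/\delta)\rceil$, $h_0=\lceil2/\delta\rceil$ and
$\nu_0=\lceil4h_0/\delta\rceil$. The number $d$ of checks per party is a
multiple of $u$ with $d\ge4\log n$, and is specified later.

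The second ingredient is a small-bias generator \cite{nn,aghp}. For any
$N'$ and $\epsilon$, there is a polynomial-time map from seeds of
$O(\log(N'/\epsilon))$ bits to $\F_2^{N'}$ under which every nonzero linear
functional $\chi$ satisfies $|E(-1)^\chi|\le\epsilon$. By Fourier
inversion, any $r$ linearly independent functionals take any prescribed
values with probability at most
\begin{equation}
2^{-r}+\epsilon.
\label{eq:bias}
\end{equation}

The third ingredient is a folded Reed--Solomon code \cite{gr}. To share a
payload of $\mu$ bits, let $q$ be the least power of two exceeding
$(n+1)(\mu+\nu_0)$, let $\nu=\max\{\nu_0,\lceil\mu/\log q\rceil\}$, and let
$g$ generate $\F_q^*$. A \emph{polynomial} will always mean one over $\F_q$
of degree less than $(t+1)\nu$. Its blocks are
\[
F[i]=\bigl(F(g^{i\nu}),\dots,F(g^{i\nu+\nu-1})\bigr),\qquad 0\le i\le n.
\]
Each block has $\mu+O(\log(n\mu))$ bits. Block $i<n$ goes to party $i$, and
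the payload is the first $\mu$ bits of block $n$. The evaluation points are
distinct, so any $t+1$ blocks can be prescribed freely and determine $F$.
In particular, distinct polynomials agree in at most $t$ blocks. The $n$
blocks of the parties form a Reed--Solomon codeword of distance $t\nu+1$.
Hence $F$ can be recovered in polynomial time whenever
\begin{equation}
2(\text{wrong blocks})+(\text{erased blocks})\le t.
\label{eq:unique}
\end{equation}

We also use the following theorem of Guruswami and Wang \cite{gw}. Let
$R=(t+1)/n$ and $1\le h\le\nu$. Given $n$ received blocks, one can compute
in polynomial time an affine space of dimension less than $h$ that contains
every polynomial disagreeing with them in at most a fraction
\[
\frac{h}{h+1}\Bigl(1-\frac{\nu R}{\nu-h+1}\Bigr)
\]
of the positions. For $h=h_0$ this fraction is at least $1-R-\delta$, since
$1/(h_0+1)\le\delta/2$ and $\nu/(\nu-h_0+1)\le1+\delta/2$. Write $\Ag(F')$
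for the set of parties whose received block equals $F'[i]$. Then the list
\[
\cL=\{F':|\Ag(F')|\ge t+1+\delta n\}
\]
has at most $\Lambda=q^{h_0}$ members and can be enumerated in time
polynomial in $n$ and $\mu$.

\subsubsection{Share Generation}

For Theorem~\ref{th:main} the payload is $s$, so that $\mu=m$. Let
$\rho=42db$ and $\epsilon=2^{-\rho}/n$. The dealer proceeds as follows.

First, it draws a uniform polynomial $F$ whose block $n$ is the payload
followed by zeros, and independent uniform pads $p_i\in\F_2^\rho$.

Second, for each party $j$ it draws three independent uniform seeds: an
offset $o_j$ for a $\delta$-walk $w'$, a private seed $\sigma_j$ for a
$\frac12$-walk $w$, and a key $\kappa_j$. The target of check $\ell$ of
party $j$ is
\begin{equation}
i_{j\ell}=w'_\ell(o_j)+w_\ell(\sigma_j)\pmod n .
\label{eq:target}
\end{equation}
The lists admissible for $j$ are those obtained from \eqref{eq:target} as
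$\sigma_j$ varies. The first-round message of party $i$ is
\[
M_i=(F[i],o_i,p_i),
\]
regarded as a vector in $\F_2^N$. The key $\kappa_j$ is expanded into an
$\epsilon$-biased string of $dbN$ bits, which is read as $d$ matrices
$K_{j\ell}\in\F_2^{b\times N}$.

Third, the dealer tests the following condition $\cP$. For each $i$, take
the rows of all the matrices $K_{j\ell}$ with $i_{j\ell}=i$ and restrict
them to the $\rho$ pad coordinates; these restricted rows must be linearly
independent. The condition involves only offsets, private seeds and keys.
The dealer redraws all of these until it holds.

Finally, the dealer computes the tags $\tau_{j\ell}=K_{j\ell}M_{i_{j\ell}}$.
The second-round message of party $j$ is
$(\sigma_j,\kappa_j,\tau_{j1},\dots,\tau_{jd})$. A share consists of the two
messages, and its length is
\begin{equation}
\mu+O\bigl(d+\log(n\mu)\bigr).
\label{eq:length}
\end{equation}

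\subsubsection{Reconstruction}

From the received messages the reconstructor computes the target and matrix
of every check. A check \emph{passes} if the matrix, applied to the target's
received first-round message, gives the received tag. Otherwise it
\emph{fails}. There are three steps.

\emph{Step 1.} Say that party $j$ \emph{supports} $F'\in\cL$ if, among its
checks $\ell=u,2u,\dots,d$, a fraction of at least $R+\delta/2$ pass and have
their target in $\Ag(F')$. If some $F'\in\cL$ has $t+1$ supporters, output
its payload and stop.

\emph{Step 2.} Form an undirected graph on $\Z_n$, with loops allowed, by
joining $j$ and $i$ whenever a check of $j$ on $i$ fails. Let $\Gamma(S)$ be
the set of neighbors of $S$, and put
\[
\Phi(S)=|S|-|\Gamma(S)|.
\]
Find a maximizer $S_0$ of $\Phi$. This is the deficiency problem for the
bipartite double cover of the graph, and is solved by a maximum matching
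\cite{zhang}. Set $I=S_0\setminus\Gamma(S_0)$.

\emph{Step 3.} Let $X$ be the set of parties on which fewer than $d/40$
checks made by members of $I$ fail. Erase all blocks outside $X$, decode for
errors and erasures, and output the payload.

\subsubsection{Privacy}

\begin{lemma}
\label{lem:privacy}
A single draw satisfies $\cP$ with probability at least $1/2$. Moreover, for
any set of at most $t$ parties, the joint law of their shares and of all
offsets, private seeds and keys does not depend on the payload.
\end{lemma}

\emph{Proof:} Fix $i$ and the offsets. Let $Y_j$ be the number of checks of
$j$ with target $i$, and let $x=1/(2+2d/n)$. Expand $(1+x)^{Y_j}$ as a sum
over sets of checks, and apply Lemma~\ref{lem:walk}(b). Summing over the
first index and then over the successive gaps gives
\[
E(1+x)^{Y_j}\le1+\sum_{r\ge1}x^r\,\frac dn\Bigl(\frac dn+1\Bigr)^{r-1}
=1+\frac{2xd}{n}.
\]
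The $Y_j$ are independent, and $\ln(1+x)\ge x/2$. Hence
\[
\Pr\Bigl[\sum_jY_j>40d\Bigr]\le e^{2xd-20xd}\le\frac1{4n},
\]
where we used $xd\ge\min\{n,d\}/4\ge(\log n)/4$.

Now fix targets for which $i$ is checked at most $40d$ times, so that there
are at most $40db$ restricted rows. Consider a nonempty set of these rows,
and condition on all keys except that of one contributing party. The sum of
the rows then consists of $\rho$ independent functionals of that party's
biased string, plus a constant. By \eqref{eq:bias} it vanishes with
probability at most $2^{1-\rho}$. So the rows are dependent with probability
at most $2^{1-2db}\le1/(4n)$. A union bound over $i$ proves the first claim.

For the second, fix offsets, private seeds and keys satisfying $\cP$. The
blocks and pads of the given parties are uniform, whatever the payload. Their
tags on one another are functions of these data. By $\cP$, the pads of the
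other parties make all their remaining tags uniform and independent of
everything else they hold. \done

The second claim extends to adaptive corruption before reconstruction.
Indeed, once the attacker's coins are fixed, the occurrence of a given
transcript is an event determined by the shares that the transcript exposes.

\subsubsection{System Failure Probabilities}

Fix a secret and an attacker, which we may take to be deterministic. Let
$H_1$ be the set of parties still uncorrupted at the end of the first round.
Let $A$ be the set of parties whose received first-round message
$\tilde M_i$ differs from $M_i$, and put
\[
G=\Z_n\setminus A,\qquad \pi=t-|A|.
\]
Then $\pi\ge0$, $|G|=t+1+\pi$ and $H_1\subseteq G$. These sets and the list
$\cL$ are determined by the end of the first round.

A \emph{prescribed} check of $j\in H_1$ is a check evaluated with the true
second-round message of $j$ and the received first-round messages. A
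prescribed check on a member of $G$ always passes.

We compare the actual experiment with an \emph{ideal} one. In the latter the
dealer does not test $\cP$, and each prescribed check on a member of $A$
passes with probability $2^{-b}$, independently of everything else.

\begin{lemma}
\label{lem:ideal}
Let $\Psi\ge0$ be a function of $F$, the pads, the offsets, the private
seeds, the attacker's first-round transcript, and the outcomes of the
prescribed checks. Then $E\Psi\le6E_{\rm ideal}\Psi$. In the ideal
experiment, given $F$, the pads, the offsets and that transcript, the private
seeds of $H_1$ are independent and uniform.
\end{lemma}

\emph{Proof:} By Lemma~\ref{lem:privacy}, conditioning on $\cP$ multiplies
expectations by at most $2$. Without that conditioning, the pairs
$(\sigma_j,\kappa_j)$ are independent of one another and of all the $M_i$.
Given the $M_i$, the share of $j$ is a function of its own pair. The
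transcript therefore leaves the pairs of $H_1$ independent and uniform.

Fix the private seeds too. A prescribed check $(j,\ell)$ on $i\in A$ passes
exactly when $K_{j\ell}(\tilde M_i-M_i)=0$. Since $\tilde M_i\ne M_i$, these
expressions for a given $j$ comprise $r\le db$ linearly independent
functionals of its biased string. By \eqref{eq:bias}, each value has
probability at most $(1+1/n)2^{-r}$. Their joint law over all $j\in H_1$ is
thus at most $e$ times the uniform law, and $2e<6$. \done

We bound four events in the ideal experiment. In each use of
Lemma~\ref{lem:walk}, one summand of \eqref{eq:target} is fixed and merely
shifts the functions $f_\ell$.

\paragraph{Concentrated admissible lists}
Let $\cE_1$ be the event that there are sets $J$ and $B$ with
$|J|=|B|=h\le3\delta n$, and some choice of private seeds for $J$, for which
more than $\gamma dh$ checks of $J$ have their target in $B$. The true
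offsets are used here.

Fix $J$, $B$, the seeds, and a set of $\lceil\gamma dh\rceil$ checks. By
Lemma~\ref{lem:walk}(a) for the offsets, all these checks land in $B$ with
probability at most $(4\delta)^{\gamma dh}$. Using \eqref{eq:delta} and
$n^4\le2^d$, we obtain
\begin{align}
\Pr[\cE_1]&\le\sum_{h\ge1}n^{2h}\bigl(n^22^{c_0d}\bigr)^h\,
2^{dh}(4\delta)^{\gamma dh}\notag\\
&\le\sum_{h\ge1}2^{-dh}\le2^{1-d}.
\label{eq:e1}
\end{align}

Outside $\cE_1$ the following holds. If $|J|\le3\delta n$, then for the true
offsets and any private seeds,
\begin{equation}
\bigl|\{i:\ J\text{ checks $i$ at least $d/80$ times}\}\bigr|
\le\frac{|J|}{250}.
\label{eq:spread}
\end{equation}
To see this, assume $J\ne\emptyset$ and call the set on the left $B$. If
$|B|\ge|J|$, a subset of $B$ of size $|J|$ would witness $\cE_1$. So
$|B|<|J|$. Enlarging $B$ to size $|J|$ gives $|B|d/80\le\gamma d|J|$, which is
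\eqref{eq:spread}.

\paragraph{An overlooked forgery}
Let $\cE_2$ be the event that, for some $i\in A$, fewer than $d/20$ prescribed
checks on $i$ fail. Let $Y$ count the failures for a fixed $i$. Given its
target, a check contributes to $2^{-Y}$ a factor whose mean is at most $3/4$
if the target is $i$, and is $1$ otherwise. By Lemma~\ref{lem:walk}(a) for the
private seeds,
\[
E\,2^{-Y}\le\Bigl(1-\frac1{8n}\Bigr)^{d|H_1|}\le e^{-d/16}.
\]
Therefore
\begin{equation}
\Pr[\cE_2]\le n2^{d/20}e^{-d/16}\le ne^{-d/40}.
\label{eq:e2}
\end{equation}

\paragraph{A large unchallenged set}
For fixed $S\subseteq H_1$ and $A'\subseteq A$, the same lemma gives
\begin{multline}
\Pr[\text{no prescribed check of $S$ on $A'$ fails}]\\
\le\exp\Bigl(-\frac{d\,|S|\,|A'|}{4n}\Bigr).
\label{eq:miss}
\end{multline}
Let $\cE_3$ be the event that this happens for some pair with
$|A'|\ge\delta n$ and $|A\setminus A'|<|S|$. When $|S|=h$, there are at most
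$n^h$ choices for each of $S$ and $A\setminus A'$. Hence
\begin{equation}
\Pr[\cE_3]\le\sum_{h\ge1}\bigl(n^2e^{-\delta d/4}\bigr)^h.
\label{eq:e3}
\end{equation}

\paragraph{A wrong vote}
Let $\cE_4$ be the event that, judged by its prescribed checks, some $j\in H_1$
either supports a polynomial $F'\in\cL\setminus\{F\}$, or fails to support $F$
although $\pi\ge\delta n$.

If $F'\ne F$, then $|\Ag(F')\cap G|\le t$. A check with a uniform target
therefore counts toward $F'$ with probability at most $R+2^{-b}$. By
Lemma~\ref{lem:walk}(a) for the subsequence, the moment generating function of
the count, at positive arguments, is at most that of a binomial variable with
$d/u$ trials and parameter
\[
R+2^{-b}+2^{-u}\le R+\delta/4.
\]
If $\pi\ge\delta n$, then $F\in\cL$, and every check with target in $G$ counts
toward $F$. The number of checks that miss $G$ is bounded in the same way, with
parameter $1-R-\delta+2^{-u}$. In both cases a wrong vote requires a deviation
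of at least $\delta/4$ per trial. Hoeffding's bound gives
\begin{equation}
\Pr[\cE_4]\le n(\Lambda+1)e^{-\delta^2d/(8u)}.
\label{eq:e4}
\end{equation}

Since $\log\Lambda=O(\log(nm))$, we can choose $d=O(k+\log(nm))$ so that the
bounds \eqref{eq:e1}, \eqref{eq:e2}, \eqref{eq:e3} and \eqref{eq:e4} sum to at
most $2^{-k}/6$. By \eqref{eq:length} the overhead is as claimed. By
Lemma~\ref{lem:ideal}, it remains only to prove the following deterministic
statement.

\begin{lemma}
\label{lem:correct}
If none of $\cE_1,\dots,\cE_4$ occurs, the output is correct, whatever the
attacker does in the second round.
\end{lemma}

\emph{Proof:} Let $H\subseteq H_1$ be a set of exactly $t+1$ parties that are
never corrupted. Their checks are the prescribed ones, and $|G\setminus H|=\pi$.

Any $t+1$ supporters include a member of $H$, so Step~1 can only output the
payload of $F$. If $\pi\ge\delta n$, all of $H$ supports $F$, and Step~1 stops.
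From now on we may assume $\pi<\delta n$.

We begin with the set $I$. No neighbor of a member of $I$ lies in $S_0$, so
$\Gamma(I)\subseteq\Gamma(S_0)\setminus S_0$. It follows that
$\Phi(I)\ge\Phi(S_0)$. Thus $I$ also maximizes $\Phi$, and
$I\cap\Gamma(I)=\emptyset$.

There are no edges within $H$, so $\Phi(H)\ge(t+1)-t=1$. Put $S=I\cap H$. The
function $|\Gamma(\cdot)|$ is submodular, so $\Phi$ is supermodular, and
\[
\Phi(S)\ge\Phi(H)+\Phi(I)-\Phi(I\cup H)\ge1.
\]
Let $A'=A\setminus\Gamma(S)$, which contains $I\cap A$. No check of $S$ on $A'$
fails, and
\[
|A\setminus A'|\le|\Gamma(S)|<|S|.
\]
Since $\cE_3$ does not occur, $|A'|<\delta n$. The same display gives
$|S|\ge t+1-\pi-|A'|$, whence
\begin{equation}
|G\setminus S|\le2\pi+|A'|<3\delta n.
\label{eq:missing}
\end{equation}

Next we count the forgeries that survive. Let $A''$ be the set of members of $A$
on which fewer than $d/40$ checks of $S$ fail. It contains both $A'$ and
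$X\cap A$. Since $\cE_2$ does not occur, each member of $A''$ is the target of at
least $d/40$ prescribed checks of $H_1\setminus S\subseteq G\setminus S$. Apply
\eqref{eq:spread} to $G\setminus S$ with the true private seeds. With
\eqref{eq:missing} this gives $|A''|\le(2\pi+|A''|)/250$, so that
\begin{equation}
|A''|\le\frac{3\pi}{250}.
\label{eq:survive}
\end{equation}

Finally we count the intact blocks that are erased. Let $i\in G\setminus X$. No
check of $H$ on $i$ fails. Hence $i$ is the target of at least $d/80$ checks from
$G\setminus H$, or of at least $d/80$ checks from $I\cap A$. The parties in
$G\setminus H$ returned their true offsets. So \eqref{eq:spread}, applied with the
seeds they reported, shows that at most $\pi/250$ parties are of the first kind.
Each party makes only $d$ checks, so at most $80|I\cap A|\le80|A''|$ are of the
second kind. Together with \eqref{eq:survive},
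\[
|X\cap A|+|G\setminus X|\le\frac{3+1+240}{250}\,\pi\le\pi.
\]

At most $|X\cap A|$ retained blocks are wrong, and exactly
$|A|-|X\cap A|+|G\setminus X|$ blocks are erased. The left side of
\eqref{eq:unique} is therefore at most $|A|+\pi=t$, and Step~3 recovers $F$. \done

\subsection{Converse Part: Necessity}

We prove Theorem~\ref{th:converse}. Let the secret $S$ be uniform, and write
$\varepsilon=2^{-k}\le1/32$. Single out one party, with share $V\in\cV$. Divide
the others into two groups of $t$, with joint shares $Y$ and $Z$.

Consider two attacks. The first replaces $Y$ by an independent sample from its
marginal law, and the second does the same to $Z$. Define
\begin{align*}
a(s,v|z)&=\Pr[S=s,V=v\mid Z=z],\\
a'(s,v|y)&=\Pr[S=s,V=v\mid Y=y].
\end{align*}
By privacy, both are at most $2^{-m}$. Let $D$ be the output on $(y,v,z)$. Adding
the failure probabilities of the two attacks gives
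\begin{equation}
2\varepsilon\ge E\sum_v\sum_{s\ne D}\bigl(a(s,v|z)+a'(s,v|y)\bigr).
\label{eq:twoworlds}
\end{equation}
Here $y$ and $z$ are independent samples from the marginals, and the expectation
includes any coins of the reconstructor.

Let $\hat s(v,z)$ and $\hat s'(v,y)$ be maximum a posteriori estimates of $S$.
Each errs with probability at most $\varepsilon$, because the replaced shares carry
no information. When the two estimates differ, one of them differs from $D$, and
the inner sum in \eqref{eq:twoworlds} is then at least
$2^ma(\hat s,v|z)\,a'(\hat s',v|y)$. Averaging over $y$ and $z$,
\begin{equation}
2^{1-m}\varepsilon\ge\sum_v\sum_{s\ne s'}Q(s,v)Q'(s',v),
\label{eq:QQ}
\end{equation}
where $Q(s,v)=\Pr[S=s,V=v,\hat s(V,Z)=s]$, and $Q'$ is defined likewise from
$\hat s'$.

Let $P$ be the law of $V$. Write $\sum_sQ(s,v)=P(v)(1-\alpha_v)$ and
$\sum_sQ'(s,v)=P(v)(1-\alpha'_v)$. Both $\alpha_V$ and $\alpha'_V$ have mean at most
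$\varepsilon$. Hence the set $\cV_0$ on which $\alpha_v+\alpha'_v\le1/4$ has
probability at least $1-8\varepsilon\ge3/4$.

Privacy also gives $Q(s,v)\le2^{-m}P(v)$, so that
$\sum_sQ(s,v)Q'(s,v)\le P(v)^2/2$. Each $v\in\cV_0$ therefore contributes at least
$P(v)^2/4$ to \eqref{eq:QQ}. By the Cauchy--Schwarz inequality,
\[
2^{1-m}\varepsilon\ge\frac{(3/4)^2}{4|\cV|}\ge\frac1{8|\cV|}.
\]
Thus $|\cV|\ge2^{m+k-4}$. \done

\section{One-Round Schemes: Admissible Payloads}
\label{sec:oneround}

We now prove Theorem~\ref{th:oneround}. Here the local checks are made much weaker,
with $d=O(\log n)$ regardless of $k$. Their only task is to keep the
\emph{expected} number of competing polynomials small. The security level is
supplied by a sparse set of admissible payloads, as in \cite{tw,mwc}.

\subsection{Payloads}

For part (a) we use the algebraic manipulation detection code of \cite{amd}. Pad
$s$ with zeros to $(s_1,\dots,s_D)\in\F_{2^{k'}}^D$, with $D$ odd and $D\le m+1$.
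Draw $x\in\F_{2^{k'}}$ uniformly. The payload is
\[
z=\Bigl(s,\ x,\ x^{D+2}+\sum_{a=1}^Ds_ax^a\Bigr),
\]
which has $\mu=m+2k'$ bits. For part (b), regard $s$ as an element of $\F_{2^m}$, and
let $z$ consist of $s$ and the first $k'$ bits of $s^3$. Then $\mu=m+k'$. In each
case, the strings of the stated form are the admissible payloads.

For every fixed $\Delta$ whose secret part $\Delta_s$ is nonzero,
\begin{equation}
\Pr[z+\Delta\text{ is admissible}]\le(m+2)2^{-k'}.
\label{eq:amd}
\end{equation}
In case (a), admissibility is a polynomial equation in $x$. It has degree $D+1$ if
$\Delta$ changes $x$, and otherwise it is nonconstant of degree at most $D$. In case
(b), admissibility prescribes $k'$ bits of $\Delta_ss^2+\Delta_s^2s$, which is a
two-to-one $\F_2$-linear function of the uniform secret $s$.

\subsection{Encoding and Decoding}

The dealer shares $z$ as in Section~\ref{sec:proofs}, with $d=O(\log n)$ chosen so
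that $2n^3e^{-d/32}\le1/2$. The parties return both messages at once. By
\eqref{eq:length}, the overheads are as claimed.

For each level $r\in\{0,\dots,t\}$, define a list $\cL_r$. If $r\ge\delta n$, it
contains all $F'$ with $|\Ag(F')|\ge t+1+r$. If $r<\delta n$, it contains all $F'$ for
which there are sets $T\subseteq U\subseteq\Ag(F')$ such that
\[
|T|=t+1,\qquad |U|\ge t+1+r,
\]
and no check of $T$ on $U$ fails. The reconstructor scans
$\cL_t,\cL_{t-1},\dots,\cL_0$ in this order. It outputs the secret in the first
admissible payload it meets.

\subsection{Failure Probability}

Define $A$, $G$, $H_1$ and $\pi$ as before, and let $H$ consist of the first $t+1$
members of $H_1$. The true polynomial always lies in $\cL_\pi$; when $\pi<\delta n$,
take $T=H$ and $U=G$. An error therefore requires some $F'\in\cL_r$, with $r\ge\pi$,
whose payload is admissible and carries a different secret. We confine the possible
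differences $F'-F$ to a small set $\cD$.

If $r\ge\delta n$, then $F'\in\cL$. Put the corresponding differences, at most
$\Lambda$ of them, in $\cD$.

Suppose instead that $\pi\le r<\delta n$. Since $F'\ne F$, we have $|U\cap G|\le t$.
Hence $T\cap A\ne\emptyset$ and $|U\cap A|\ge\pi+1$. So there is a set $A^*$ with
\[
T\cap A\subseteq A^*\subseteq A,\qquad |A^*|=\max\{|T\cap A|,\pi+1\},
\]
on which no check of $T\cap H$ fails. Call a set $T$ of size $t+1$ \emph{dangerous} if
it meets $A$ and such an $A^*$ exists. When $\pi<\delta n$, add to $\cD$, for each
dangerous $T$, the polynomial that interpolates the alterations of the blocks in $T$.
This polynomial is $F'-F$.

\begin{lemma}
$E|\cD|\le\Lambda+12$.
\end{lemma}

\emph{Proof:} Work in the ideal experiment, and condition on a transcript with
$\pi<\delta n$. Write $a=|T\cap A|\ge1$, $a^*=|A^*|$ and $h=|T\cap H|\ge1$.

First suppose $a^*\ge n/8$. Then $a^*=a$. This is clear if $\pi=0$, and otherwise it
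follows from $\pi+1\le2\pi<n/8$. So $T$ determines $A^*$. For given $h$, the set $T$
contains $h$ members of $H$ and omits $h-1$ other parties, so there are at most $n^{2h}$
choices. By \eqref{eq:miss}, the expected number of such dangerous sets is at most
\[
\sum_{h\ge1}\bigl(n^2e^{-d/32}\bigr)^h\le1.
\]

Next suppose $a^*<n/8$. Then $h\ge t+1-\pi-a\ge n/4$. For given $a^*$, there are at most
$n^{a^*}$ choices of $A^*$ and at most $2^{a^*}$ choices of $T\cap A$. Since
$|G\setminus T|=\pi+a\le2a^*$, there are then at most $n^{2a^*}$ choices of $T\cap G$. By
\eqref{eq:miss}, the expected number is at most
\[
\sum_{a^*\ge1}\bigl(2n^3e^{-d/16}\bigr)^{a^*}\le1.
\]
Lemma~\ref{lem:ideal} turns the total of $2$ into $12$. \done

The set $\cD$ is determined by $H$, the differences $\tilde M_i-M_i$, and the offsets,
private seeds and keys. For a non-rushing attacker, $H$ and the differences are
functions of the corrupted shares. By Lemma~\ref{lem:privacy}, $\cD$ is therefore
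independent of the payload $z$. Hence \eqref{eq:amd} bounds the failure probability by
\[
(\Lambda+12)(m+2)2^{-k'}.
\]
Since $\log\Lambda=O(\log(n(m+2k')))$, this is at most $2^{-k}$ when the constant $C$ is
large enough. \done

\section{Comparing Sharing Architectures}
\label{sec:compare}

Table~\ref{tab:compare} summarizes the bounds for $n=2t+1$. When $n$ and $m$ are
polynomial in $k$, Theorem~\ref{th:main} replaces the $O(k\log^2k)$ of \cite{msv} by the
optimal $O(k)$, and it keeps two rounds, rushing security and polynomial time.

\begin{table}[t]
\centering
\caption{Overheads for $n=2t+1$. The notation $\tilde O$ hides polylogarithmic factors.
The last row is for long random secrets.}
\label{tab:compare}
\begin{tabular}{llcc}
\hline
Scheme & Overhead & Rushing & Efficient\\
\hline
\cite{rb} & $\tilde O(kn)$ & yes & yes\\
\cite{cdf,amd} & $O(k+n+\log m)$ & no & no\\
\cite{cfor} & $\tilde O(k+n)$ & yes & yes\\
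\cite{bprw} & $\tilde O(k)$ & no & yes\\
\cite{fy20} & $\tilde O(k)$ & yes & yes\\
\cite{msv} & $O(k\log n\log(nm))$ & yes & yes\\
Theorem~\ref{th:main} & $O(k+\log(nm))$ & yes & yes\\
Theorem~\ref{th:oneround}(a) & $2k+O(\log(nmk))$ & no & no\\
Theorem~\ref{th:oneround}(b) & $k+O(\log(nm))$ & no & no\\
\hline
\end{tabular}
\end{table}

\subsection{Schemes Based on a Global Check}

These schemes pay for a union bound over exponentially many candidate sets, which
accounts for the additive term $n$. Section~\ref{sec:oneround} keeps the same final test,
but uses $O(\log n)$ local checks per party to order the candidates. On average only
polynomially many then precede the correct one, and the additive term becomes
logarithmic.

\subsection{Schemes Based on Local Checks}

An independently chosen check costs about $\log n$ bits to name its target and about
$\log m$ bits for its key, and at least order $k$ checks are used. Walks and small-bias
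strings turn these multiplicative costs into additive ones. The resulting checks are weak
and dependent, and the reconstructor has to cope with that. It can do so because
Lemma~\ref{lem:correct} needs only four simple events, and because the short description of
a watch list also makes the admissible family sparse enough for the union bound
\eqref{eq:e1}.

\section{Concluding Remarks}
\label{sec:conc}

For $k\ge\log(nm)$, tolerating the largest possible number of forged shares costs
$\Theta(k)$ bits per share, even with efficient algorithms and a rushing attacker. For long
random secrets and non-rushing attackers, the leading coefficient is exactly one.

The results are asymptotic. The constant $\delta$ in \eqref{eq:delta} is extremely small, so
the hidden constants and the exponent of the running time are very large. A practical
version would need a much tighter analysis.

Three questions are left open. For arbitrary secrets and non-rushing attackers, we have
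located the leading coefficient only between one and two. We do not know whether the bounds
of Theorem~\ref{th:oneround} can be attained in polynomial time, or against rushing
attackers. Finally, we have not determined whether the additive logarithmic terms are
necessary when $k<\log(nm)$.

\appendix[Proof of Lemma~\ref{lem:walk}]

For every $n$ there is an explicit $8$-regular multigraph on $\Z_n^2$ whose second
normalized eigenvalue is at most $5\sqrt2/8$ \cite{gg,hlw}. Add loops and take a power. This
gives a regular graph, of degree depending only on $\lambda$, whose symmetric transition
matrix $P$ has all nontrivial eigenvalues in $[0,\lambda]$. A seed specifies a starting
vertex and $d-1$ steps, and $w_\ell$ is the first coordinate of the $\ell$th vertex visited.

Regard functions on $\Z_n$ as functions of the first coordinate, and use the $L^2$ norm of
the uniform measure on $\Z_n^2$. If $J$ is the projection onto constants, then
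$P^r=(1-\lambda^r)J+\lambda^rE_r$ with $\|E_r\|\le1$. Let $D_f$ denote multiplication by
$\sqrt f$. Then
\begin{equation}
\|D_fP^rD_g\|\le(1-\lambda^r)\sqrt{\bar f\,\bar g}
+\lambda^r\sqrt{\max f\,\max g}.
\label{eq:op}
\end{equation}
Moreover,
\[
E\prod_\ell f_\ell(w_\ell)=
\Bigl\langle\sqrt{f_1},\ \prod_{\ell=1}^{d-1}
\bigl(D_{f_\ell}PD_{f_{\ell+1}}\bigr)\sqrt{f_d}\Bigr\rangle .
\]
Put $\phi_\ell=(1-\lambda)\bar f_\ell+\lambda\max f_\ell$. By \eqref{eq:op} and the
Cauchy--Schwarz inequality, the $\ell$th operator has norm at most
$\sqrt{\phi_\ell\phi_{\ell+1}}$. The two end vectors have norms at most $\sqrt{\phi_1}$ and
$\sqrt{\phi_d}$. This proves (a), and the subsequence is handled by using $P^u$ in place of
$P$.

For (b), use the same identity with the indicator functions of the $x_a$ and the matrices
$P^{\ell_a-\ell_{a-1}}$. The end vectors each have norm $n^{-1/2}$, and \eqref{eq:op} bounds
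each operator by $1/n+\lambda^{\ell_a-\ell_{a-1}}$. \done

\end{document}
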